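\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Cc}{\mathcal{C}}

\title{\textbf{Labeling Schemes for Planar Graphs from Rounded Ranks}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{adjacency labeling scheme} gives each vertex of a graph a bit
string, in such a way that the strings of two vertices tell whether they
are adjacent. Bonamy, Gavoille and Pilipczuk proved that planar graphs,
and more generally all efficiently flat classes, have labels of
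$\frac43\log n+O(\log\log n)$ bits that are computed in polynomial time
and decoded in constant time. Later schemes reduced the length, most
recently to $\log n+O(\log\log n)$, by maintaining a sequence of slowly
changing balanced search trees.

We give a short, self-contained proof of the theorem of Bonamy, Gavoille
and Pilipczuk, with the stronger bound $\log n+O(\log\log n)$ and the
same running times. No search tree is maintained. The address of a
vertex is given by a formula, in which each digit is a rank, rounded
down and reduced modulo a power of two.
\end{abstract}

\section{Introduction}\label{sec:intro}

A graph is usually stored in one place, and the name of a vertex says
nothing about its neighbors. In an \emph{implicit
representation}~\cite{KNR92}, the names are chosen so that they describe
the edges by themselves. For instance, number the vertices of a rooted
$n$-vertex tree, and name each vertex by its own number and that of its
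parent. Adjacency can then be read from two names of about $2\log n$
bits each.\footnote{All logarithms are binary.} Such names are called
\emph{labels}, and a rule for assigning and reading them is a
\emph{labeling scheme}. About $\log n$ bits are needed just to keep the
labels distinct, and the question is how many more a given class of
graphs requires.

\paragraph*{Planar graphs.}
The history of this question for planar graphs is summarized in
Table~\ref{tab:history}. All bounds below $2\log n$ start from the
product structure theorem of Dujmovi\'c et al.~\cite{DJMMUW20}, which
places every planar graph inside the strong product of a graph $H$ of
bounded treewidth and a path. The vertices are thereby arranged in
\emph{rows}, one for each vertex of the path, and every edge lies within
a row or between two consecutive rows. Classes for which such an
embedding can be found in polynomial time are called \emph{efficiently
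flat}.

Bonamy, Gavoille and Pilipczuk~\cite{BGP22} obtained
$\frac43\log n+O(\log\log n)$ bits for every such class. They cut the
graph into strips of about $n^{1/3}$ rows and label the strips and their
borders separately. To make room for the two labels of a border vertex,
they construct separators that balance two weight functions at once.

Dujmovi\'c et al.~\cite{DEGJMM21} then reached $(1+o(1))\log n$ bits. In
their scheme each row has a search tree, a vertex is addressed by a path
in that tree, and the trees of consecutive rows are so similar that a
few extra bits translate one address into the next. The difficulty is to
keep the trees both similar and balanced. Gawrychowski and
Janczewski~\cite{GJ22} simplified this by using B-trees and rebuilding
one level per row; see also~\cite{DGJMMW26} for a streamlined version of
these two schemes. Rotbart~\cite{Rot26} recently obtained
$\log n+O(\log\log n)$ bits from B-trees that are almost perfectly
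balanced. His proof pads the rows by fractional cascading, bounds the
drift of subtree sizes, and verifies by induction that a regrouping
procedure preserves the balance and controls the height.

\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{lll}
\hline\hline
Label length & Method & Reference\\
\hline
$4\log n+O(1)$ & partition into forests & \cite{KNR92}\\
$2\log n+O(\log\log n)$ & two graphs of bounded treewidth & \cite{GL07}\\
$\frac43\log n+O(\log\log n)$ & strips and borders & \cite{BGP22}\\
$\log n+O(\sqrt{\log n\log\log n})$ & dynamic binary search trees & \cite{DEGJMM21}\\
$\log n+O(\sqrt{\log n})$ & dynamic B-trees & \cite{GJ22}\\
$\log n+O(\log\log n)$ & dynamic, tightly balanced B-trees & \cite{Rot26}\\
\hline
$\log n+O(\log\log n)$ & rounded ranks & this paper\\
\hline\hline
\end{tabular}
\caption{Labeling schemes for $n$-vertex planar graphs.}
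\label{tab:history}
\end{table}

\paragraph*{Our contribution.}
We give a simpler proof of the main theorem of~\cite{BGP22}, which also
yields the bound of~\cite{Rot26}. The new ingredient is a formula that
replaces the search trees and everything needed to maintain them.

Represent the vertices of $H$ by intervals on a line, so that each row
gives a set of left endpoints. Let $X_0\subseteq X_1\subseteq\cdots$ be
the sets of left endpoints found in larger and larger windows of rows
around the current one. For a suitable base $B$, the $\ell$-th digit of
the address of a point $x$ is
\[
 \left\lfloor\frac{\text{number of points of $X_\ell$ smaller than $x$}}
 {B^\ell}\right\rfloor \bmod (B+1).
\]
If all the sets $X_\ell$ were equal and the modulus were $B$, this would
be the rank of $x$ written in base $B$. We observe that with the modulus
$B+1$, the digits still separate the points of $X_0$ when the sets are
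merely nested. So each digit can have a window of its own, and the
windows can move at different times. We let one window move per row, and
then an address changes in only one digit from a row to the next.

The rest of the scheme follows earlier work, and we prove what we need
of it. The division of a label into a weighted row code, an address and
a transition comes from~\cite{DEGJMM21}. So does the identification of
an interval by an address prefix and a color, which builds
on~\cite{GL07}. Updating one level per row is an idea of~\cite{GJ22},
and taking a polylogarithmic base just below a power of two is an idea
of~\cite{Rot26}. No lemma of these papers is used.

\paragraph*{Connections with universal graphs.}
A scheme with labels of at most $L$ bits gives a graph on fewer than
$2^{L+1}$ vertices that contains all the labeled graphs as induced
subgraphs~\cite{KNR92}. Hence our construction also reproves that
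$n$-vertex planar graphs have an induced-universal graph on
$n(\log n)^{O(1)}$ vertices~\cite{Rot26}.

\paragraph*{Organization.}
Section~\ref{sec:prelims} contains the definitions and the statement of
the theorem. Section~\ref{sec:tw} represents $H$ by intervals.
Section~\ref{sec:addresses}, the core of the paper, defines the
addresses, and Section~\ref{sec:general} assembles the labels.
Section~\ref{sec:conc} closes with two questions.

\section{Preliminaries}\label{sec:prelims}

Graphs are finite and simple. For integers $a\le b$, the interval
$[a,b)$ is the set $\{a,\dots,b-1\}$.

\paragraph*{Labeling schemes.}
We follow the terminology of~\cite{BGP22}.

\begin{definition}
A \emph{labeling scheme} for a class $\Cc$ consists of two algorithms.
The \emph{Encoder} receives a graph $G\in\Cc$ and gives its vertices
pairwise distinct bit strings, called labels. The \emph{Decoder} receives
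only the labels of two vertices of $G$, and reports whether these
vertices are adjacent. The \emph{length} of the scheme is the largest
number of bits in a label, as a function of $n=|V(G)|$.
\end{definition}

Running times refer to the word RAM with $\Theta(\log n)$-bit words and
the usual unit-cost operations. In this model the leading $1$ of a word
can be located in constant time~\cite{FW93}.

\paragraph*{Tree decompositions.}
A \emph{tree decomposition} $(T,\beta)$ of a graph $H$ assigns a
\emph{bag} $\beta(y)\subseteq V(H)$ to each node $y$ of a tree $T$. Each
edge of $H$ must lie in a bag, and the nodes whose bags contain a given
vertex must form a nonempty subtree. The graph has \emph{treewidth} at
most $w$ if this can be done with bags of size at most $w+1$. For fixed
$w$, such a decomposition can then be found in linear
time~\cite{Bod96}. By merging adjacent bags as long as one contains the
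other, we may assume that $T$ has at most $|V(H)|$ nodes.

\paragraph*{Flatness.}
Let $P$ be the path with vertices $1,\dots,h$. The \emph{strong product}
$H\boxtimes P$ has vertex set $V(H)\times V(P)$. Distinct vertices
$(v,i)$ and $(v',j)$ are adjacent when $|i-j|\le1$ and either $v=v'$ or
$vv'\in E(H)$. The vertices with second coordinate $i$ form
\emph{row}~$i$.

\begin{definition}
A class $\Cc$ is \emph{efficiently flat} if there are a constant $w$ and
a polynomial-time algorithm that, given $G\in\Cc$, finds a graph $H$ of
treewidth at most $w$, a path $P$, and an isomorphism from $G$ to a
subgraph of $H\boxtimes P$.
\end{definition}

Examples are planar graphs, graphs of bounded genus, and $k$-planar
graphs for fixed $k$; see~\cite{DJMMUW20,DMW23,BGP22}. We prove the
following.

\begin{theorem}\label{thm:main}
Let $\Cc$ be an efficiently flat class. Then $\Cc$ has a labeling scheme
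of length $\log n+O(\log\log n)$ whose Encoder takes polynomial time and
whose Decoder takes constant time.
\end{theorem}

Theorem~1 of~\cite{BGP22} is the same statement with $\frac43\log n$ in
place of $\log n$, so it follows at once. From now on $w$ is fixed, and
constants in the $O(\cdot)$ notation may depend on it.

\section{Bounded Treewidth Graphs}\label{sec:tw}

All we need about treewidth is the next lemma. It is a form of the
classical fact that graphs of bounded treewidth have logarithmic
pathwidth.

\begin{lemma}\label{lem:intervals}
Let $H$ have treewidth at most $w$ and at most $n$ vertices. In
polynomial time one can assign to each vertex $v$ a nonempty interval
$I_v=[a_v,b_v)$, an integer $x_v$, one of at most $(w+1)(1+\log n)$
colors $\chi(v)$, and a set $K_v\ni v$ of at most $w+1$ vertices, so
that:
\begin{enumerate}[label=\textup{(A\arabic*)},nosep]
\item\label{a:edge} if $vv'\in E(H)$, then $v'\in K_v$ or $v\in K_{v'}$;
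\item\label{a:point} if $v'\in K_v$, then $x_v\in I_{v'}$;
\item\label{a:color} distinct vertices of the same color have disjoint
intervals.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a tree decomposition $(T,\beta)$ with at most $n$ nodes and bags of
size at most $w+1$. Root $T$, let $x_v$ be the node closest to the root
whose bag contains $v$, and put $K_v=\beta(x_v)$. If some bag contains
both $v$ and $v'$, then $x_v$ and $x_{v'}$ are ancestors of its node,
and the bag of the deeper one also contains both vertices. This
gives~\ref{a:edge}.

We turn the nodes into integers by processing subtrees $R$ recursively,
starting with $R=T$. Choose a node $z$ such that every component of
$R-z$ has at most $|R|/2$ nodes. Give $z$ the next unused number, set
$R_z=R$, and process the components of $R-z$ one after another.
Identifying nodes with their numbers, we see that $R_z$ is the interval
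$[z,z+|R_z|)$, and that every node outside $R_z$ with a neighbor in
$R_z$ is smaller than $z$. The recursion has depth at most $\log n$, and
the subtrees processed at any one depth are disjoint.

For a vertex $v$, let $z$ be the smallest node whose bag contains $v$,
and put $I_v=R_z$. The nodes whose bags contain $v$ form a connected set
with minimum $z$, so they all lie in $R_z$. This gives~\ref{a:point}.
Finally, let $\chi(v)$ consist of the recursion depth of $z$ and the
position of $v$ in a fixed ordering of $\beta(z)$. Distinct vertices of
the same color have distinct nodes $z$ of the same depth, which
gives~\ref{a:color}.
\end{proof}

\section{Addresses}\label{sec:addresses}

Fix an $n$-vertex subgraph $G$ of $H\boxtimes P$, where $H$ has treewidth
at most $w$. After discarding unused vertices of $H$, we have
$|V(H)|\le n$. After discarding empty rows and renumbering, each of the
rows $1,\dots,h$ contains a vertex of $G$. Apply
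Lemma~\ref{lem:intervals} to $H$, and for every integer $j$ let
\[
 S_j=\{a_v : (v,j)\in V(G)\}.
\]
Then $\sum_j|S_j|\le n$, and $S_j$ is nonempty exactly when
$1\le j\le h$.

Let $t\ge2$ be the least integer such that
\[
 Q=2^t\quad\text{and}\quad B=Q-1\qquad\text{satisfy}\qquad B^B>n.
\]
If $t>2$, then $B'=(B-1)/2$ satisfies $B'\log B'\le\log n$ by minimality.
Hence $tB=O(\log n)$, and in particular $t=O(\log\log n)$.

\subsection{Windows and digits}

Let $i$ be an integer, and let $\ell\in\{0,\dots,B\}$ be a \emph{level}.
Denote by $c(i,\ell)$ the unique element of $[i,i+B)$ congruent to
$\ell$ modulo $B$. We collect the points in a window of rows centered
there:
\[
 X_{i,\ell}=\bigcup\,\{S_j : |j-c(i,\ell)|\le(\ell+1)B\}.
\]
All the centers lie in $[i,i+B)$, while the radius grows by $B$ at each
level. Therefore
\begin{equation}\label{eq:nested}
 S_i\subseteq X_{i,0}\subseteq X_{i,1}\subseteq\dots\subseteq X_{i,B}.
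\end{equation}
For an integer $x$, define its \emph{rounded ranks} and its
\emph{address} in row $i$ by
\[
 q_{i,\ell}(x)=\left\lfloor
   \frac{|\{y\in X_{i,\ell}: y<x\}|}{B^\ell}\right\rfloor,
 \qquad
 A_i(x)=\sum_{\ell=0}^{B-1}\bigl(q_{i,\ell}(x)\bmod Q\bigr)\,Q^\ell .
\]
Each function $q_{i,\ell}$ is nondecreasing, and $q_{i,B}=0$ because
$B^B>n$. We read addresses in base $Q$, and call the coefficient of
$Q^\ell$ the \emph{digit at level} $\ell$.

\begin{lemma}\label{lem:address}
The addresses have the following properties.
\begin{enumerate}[label=\textup{(B\arabic*)},nosep]
\item\label{b:step} $A_i(x)$ and $A_{i+1}(x)$ differ in at most one digit.
\item\label{b:decode} If $A_i(x)$ and $A_i(x')$ agree at level $\ell$ and
above, then $q_{i,\ell}(x)=q_{i,\ell}(x')$.
\item\label{b:size} There are $k_1,\dots,k_h\in\{1,\dots,B\}$ such that
$A_i(x)<Q^{k_i}$ for all $x$ and $1\le i\le h$, and
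$\sum_{i=1}^h Q^{k_i}\le6Q^3n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $c(i+1,\ell)=c(i,\ell)$ unless $\ell\equiv i\pmod B$. Only one
of the levels $0,\dots,B-1$ satisfies this congruence, which
proves~\ref{b:step}.

We prove~\ref{b:decode} by downward induction on $\ell$. For $\ell=B$
both sides are zero. Let $\ell<B$ and $x\le x'$. By induction
$q_{i,\ell+1}(x)=q_{i,\ell+1}(x')$, so $[x,x')$ contains fewer than
$B^{\ell+1}$ points of $X_{i,\ell+1}$. By~\eqref{eq:nested}, it contains
fewer than $B^{\ell+1}$ points of $X_{i,\ell}$. Hence
\[
 0\le q_{i,\ell}(x')-q_{i,\ell}(x)\le B<Q.
\]
The digits at level $\ell$ agree, so this difference is divisible by
$Q$. It is therefore zero.

For~\ref{b:size}, let $m_i$ be the sum of $|S_j|$ over all $j$ with
$|j-i|<Q^2$. Since $B+(B+1)B<Q^2$, every set $X_{i,\ell}$ has at most
$m_i$ points. Let $k_i$ be the least integer with $B^{k_i}>m_i$. From
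$1\le m_i\le n$ we get $1\le k_i\le B$ and $B^{k_i}\le Bm_i$. All digits
at levels $\ell\ge k_i$ vanish, so $A_i(x)<Q^{k_i}$. Finally,
\[
 Q^{k_i}=(1+1/B)^{k_i}B^{k_i}\le3Bm_i
 \qquad\text{and}\qquad
 \sum_{i=1}^h m_i\le2Q^2n. \qedhere
\]
\end{proof}

\subsection{Recognizing a vertex within its row}

We next show that a vertex $u=(v,i)$ of $G$ can be recognized from the
address of \emph{any} point of $I_v$, together with a short tag. Let
$\ell_u$ be the largest level $\ell$ such that
\[
 q_{i,\ell}(a_v)<q_{i,\ell}(b_v).
\]
Level $0$ qualifies, because $a_v\in S_i\subseteq X_{i,0}$ and
$a_v<b_v$. Level $B$ does not. The \emph{tag} of $u$ is
\[
 \tau(u)=\bigl(\ell_u,\ \ q_{i,\ell_u}(a_v)\bmod Q,\ \ \chi(v)\bigr),
\]
and it takes $O(\log\log n)$ bits.

\begin{lemma}\label{lem:tag}
Let $u=(v,i)$ and $u'=(v',i)$ be vertices of $G$ in the same row, and let
$x\in I_v$ and $x'\in I_{v'}$. Then $u=u'$ if and only if
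$\tau(u)=\tau(u')$ and the addresses $A_i(x)$ and $A_i(x')$ agree at all
levels above $\ell_u$.
\end{lemma}

\begin{proof}
For $r>\ell_u$, the nondecreasing function $q_{i,r}$ takes the same value
at $a_v$ and $b_v$, so it is constant on $I_v$. Thus the addresses of
all points of $I_v$ agree above level $\ell_u$, and likewise for $u'$.
This proves the forward implication.

Conversely, suppose that the two conditions hold, and write
$\ell=\ell_u=\ell_{u'}$. By the previous paragraph, $A_i(a_v)$ and
$A_i(a_{v'})$ agree above level $\ell$. They also agree at level $\ell$,
since the tags are equal. So $q_{i,\ell}(a_v)=q_{i,\ell}(a_{v'})$
by~\ref{b:decode}. If $v\ne v'$, then $I_v$ and $I_{v'}$ are disjoint
by~\ref{a:color}, say $b_v\le a_{v'}$. But then
$q_{i,\ell}(a_v)<q_{i,\ell}(b_v)\le q_{i,\ell}(a_{v'})$, a contradiction.
\end{proof}

\section{General case}\label{sec:general}

It remains to put the row into the label and to record the edges.

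\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $G\in\Cc$, compute an embedding into $H\boxtimes P$, and use the
notation of Section~\ref{sec:addresses}. Call a neighbor $(v',j)$ of
$u=(v,i)$ in $G$ an \emph{out-neighbor} of $u$ if $v'\in K_v$. A vertex
has at most $3(w+1)$ out-neighbors. By~\ref{a:edge} and the fact that
$v\in K_v$, two vertices are adjacent if and only if one is an
out-neighbor of the other.

We number the rows so that each number ends in enough zeros to hold an
address. Put $s_0=0$ and $k_{h+1}=0$, and for $i=1,\dots,h+1$ let $s_i$
be the least multiple of $Q^{k_i}$ greater than $s_{i-1}$. The numbers
$s_i$ are strictly increasing, and $s_i\le s_{i-1}+Q^{k_i}$. Hence
$s_h\le6Q^3n$ by~\ref{b:size}.

\medskip\noindent\emph{Labels.}
The label of $u=(v,i)$ consists of:
\begin{enumerate}[label=(\arabic*),nosep]
\item\label{f:par} the numbers $t$, $k_i$ and $k_{i+1}$, and the tag
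$\tau(u)$;
\item\label{f:patch} for each $j\in\{i-1,i+1\}$, a level and a new digit
that turn $A_i(x_v)$ into $A_j(x_v)$, as provided by~\ref{b:step};
\item\label{f:list} for each out-neighbor $u'=(v',j)$ of $u$, the entry
$(j-i,\tau(u'))$;
\item\label{f:main} the number $s_i+A_i(x_v)$.
\end{enumerate}
The last number is less than $12Q^3n$, so it takes $\log n+3t+O(1)$ bits.
The other items consist of $O(1)$ numbers of $O(\log\log n)$ bits each.
We pad the list~\ref{f:list} to $3(w+1)$ entries with marked dummies,
write all these short numbers with a common width, and begin the label
with this width in unary. The total length is $\log n+O(\log\log n)$,
and each item can be extracted in constant time.

\medskip\noindent\emph{Decoding.}
Since $Q^{k_i}$ divides $s_i$ and exceeds $A_i(x_v)$, division with
remainder splits item~\ref{f:main} into $s_i$ and $A_i(x_v)$. From $s_i$
and $k_{i+1}$ we also get $s_{i+1}$. Given the labels of $u=(v,i)$ and
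$u'=(v',j)$, the Decoder compares $s_i,s_{i+1}$ with $s_j,s_{j+1}$. It
either learns that $|i-j|>1$ and reports non-adjacency, or learns the
value $j-i\in\{-1,0,1\}$. In the latter case it obtains $A_j(x_v)$ from
the label of $u$, using item~\ref{f:patch} if $j\ne i$, and
$A_j(x_{v'})$ from the label of $u'$. It then tests whether
\begin{equation}\label{eq:test}
\begin{gathered}
 (j-i,\tau(u'))\text{ is an entry of the list of }u,\text{ and}\\
 A_j(x_v)\text{ and }A_j(x_{v'})\text{ agree at all levels above }\ell_{u'}.
\end{gathered}
\end{equation}

We claim that~\eqref{eq:test} holds exactly when $u'$ is an out-neighbor
of $u$. Indeed, the entries starting with $j-i$ come from the
out-neighbors $u''=(v'',j)$ of $u$ in row $j$. For each of them,
\ref{a:point} gives $x_v\in I_{v''}$ and $x_{v'}\in I_{v'}$. By
Lemma~\ref{lem:tag}, applied to $u'$ and $u''$, the entry of $u''$
witnesses~\eqref{eq:test} if and only if $u''=u'$. The Decoder repeats
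the test with $u$ and $u'$ exchanged, and reports adjacency if either
test succeeds.

The labels are distinct. If $u$ and $u'$ have the same label, then
$s_i=s_j$, so $i=j$. Moreover, $\tau(u)=\tau(u')$ and
$A_i(x_v)=A_i(x_{v'})$, so $u=u'$ by Lemma~\ref{lem:tag}.

\medskip\noindent\emph{Running times.}
After applying Lemma~\ref{lem:intervals}, the Encoder only evaluates the
formulas above, which takes polynomial time. As $tB=O(\log n)$, every
number handled by the Decoder fits in $O(1)$ words. As $Q=2^t$, each of
its $O(1)$ steps (splitting item~\ref{f:main}, computing the next row
number, replacing a digit, comparing the digits above a level) needs
$O(1)$ shifts, masks, additions and comparisons. So it runs in constant
time.
\end{proof}

\begin{remark}
A label has $O(w+1)$ short fields, and only the width of a color depends
on $w$. For $1\le w\le\log n$ the length is therefore
$\log n+O(w\log\log n)$ with an absolute constant, as in~\cite{Rot26}.
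\end{remark}

\section{Conclusions}\label{sec:conc}

Every efficiently flat class has labels of $\log n+O(\log\log n)$ bits
with constant-time decoding, and the proof needs no balancing of search
trees. Rounded ranks in nested windows already give addresses that are
short and that change in one digit per row.

Two questions remain. First, forests have labels of $\log n+O(1)$
bits~\cite{ADK17}, and we do not know whether planar graphs do. Our
scheme loses a doubly logarithmic term in the windows, in the tags and
in the changed digits. Second, the schemes for proper minor-closed
classes~\cite{DGJMMW26,Rot26} use a weighted version of the tree-based
construction as a building block. It would be interesting to see how
much of those proofs can be replaced by explicit formulas.

\end{document}
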